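# Conditional moments given projections of high-dimensional data: exact conditions and the square-root threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Z$ be a standardized random $d$-vector and let $B$ be a $d\times p$ matrix with orthonormal columns. For $p=1$, Leeb (2013) proved that for most $B$ the mean of $Z$ given $B'Z$ is nearly linear and the conditional variance is nearly constant. Steinberger and Leeb (2018) extended this to $p=o(\log d)$. We improve these results in three ways. First, for fixed $p$, under a density bound and two fourth-moment bounds, we replace their moment-matching assumptions by one condition that is necessary and sufficient. Second, we extend the range to $p=o(\sqrt d)$ for two classes of laws: those with a density bound and a Poincaré inequality, which include all log-concave laws, and product laws with bounded marginal densities and enough moments. The order $\sqrt d$ is optimal. Third, for these classes and fixed $p$, we find the optimal error rates. They are $d^{-1/2}$ for the mean and $(\log d/d)^{1/2}$ for the variance.

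## 1. Introduction

### 1.1. Informal summary

A regression on a few linear combinations of many variables is usually analyzed as if it were linear and homoskedastic. Hall and Li [9] justified linearity for most choices of a single linear combination, and Leeb [14] did the same for homoskedasticity. The strongest result of this kind known to us is that of Steinberger and Leeb [18]. It allows $o(\log d)$ linear combinations of $d$ variables, provided that a long list of moments nearly matches the Gaussian values. The authors of [18] leave open whether their bounds are tight, and they explain why their method stops at the logarithmic scale.

We determine which moment assumption is needed, how large the errors are, and how many linear combinations can be allowed. Under the assumptions of [14], the logarithmic scale cannot be exceeded. For the main examples, however, the correct limit is $\sqrt d$.

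The rest of this section describes the findings and their uses. Section 2 states the theorems and derives the upper bounds from five propositions. The Appendix contains all remaining proofs.

### 1.2. Overview of results

Throughout, $d\ge2$, and $Z$ has a Lebesgue density and satisfies $EZ=0$, $EZZ'=I_d$ and $E|Z|^4<\infty$. We write $|\cdot|$ for the Euclidean or Hilbert–Schmidt norm and $\|\cdot\|$ for the operator norm. A prime denotes transposition without complex conjugation.

Let $B$ be independent of $Z$ and uniformly distributed over the $d\times p$ matrices with orthonormal columns, $1\le p<d$. Put $P=BB'$, $Q=I_d-P$ and
$$
\mu_B=E[Z\mid B,B'Z]-PZ,\qquad \Delta_B=E[QZZ'Q\mid B,B'Z]-Q .
$$
Then
$$
\operatorname{Var}[Z\mid B,B'Z]-Q=\Delta_B-\mu_B\mu_B'. \tag{1.1}
$$
Thus, if $|\mu_B|$ and $\|\Delta_B\|$ are small, the regression of $\alpha'Z$ on $B'Z$ is nearly linear and homoskedastic, simultaneously for all unit vectors $\alpha$. The matrix studied in [14, 18] is
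$$
E[ZZ'\mid B,B'Z]-(Q+PZZ'P)=\Delta_B+PZ\mu_B'+\mu_BZ'P. \tag{1.2}
$$

Our probabilities refer to $B$ and $Z$ jointly. By Markov's inequality, an event of probability at most $\epsilon^2$ has conditional probability at most $\epsilon$ for all $B$ outside a set of measure $\epsilon$. So for $p=1$, convergence of $|\mu_B|$ and $\|\Delta_B\|$ to zero in probability gives the main conclusions (1.5) and (1.6) of [14].

Our first finding involves
$$
\Lambda=\sup\{\operatorname{Var}(Z'AZ):A=A',\ |A|=1\}.
$$
Under background assumptions weaker than those of [14], and for fixed $p$, the conditional mean is always asymptotically linear, and
$$
\|\Delta_B\|\to0\text{ in probability}\quad\Longleftrightarrow\quad \Lambda=o(d).
$$
Our second finding is that, for the two classes named in the abstract and $p\le c\sqrt d$,
$$
E|\mu_B|\le \frac{Cp}{\sqrt d},\qquad E\|\Delta_B\|\le C\sqrt{\frac{p(p+\log d)}{d}}. \tag{1.3}
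$$
The first bound has the optimal order in this whole range. The second has the optimal order for $p\le c\log d$.

Related work, from Diaconis and Freedman [6] to [3, 11, 12, 17], shows that the law of a random projection is nearly Gaussian. It does not control the $d$-dimensional conditional moments considered here, but we borrow from it. The parameter $\Lambda$, and its use in concentration bounds for characteristic functions, come from Bobkov, Chistyakov and Götze [3]. The computation of a squared density from two copies of $Z$ is used by Hall and Li [9] and, for Gaussian projections, by Reeves [17]. Our tensor recursion uses the Stein kernel of Courtade, Fathi and Pananjady [5]. Related iterations of the Poincaré inequality appear in [2, 7].

### 1.3. Discussion

Going beyond $p\asymp\log d$ requires more than moment matching. Example H.1 satisfies all the assumptions of [14], yet its conditional mean is far from linear when $C\log d\le p=o(d)$.

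The threshold $\sqrt d$ is dictated by the conditional mean. We do not claim that it is also the threshold for the variance alone. The uncentered matrix (1.2) contains a term of norm $|PZ||\mu_B|$, so for that matrix (1.3) gives the range $p=o(d^{1/3})$. This term is absent from the conditional variance (1.1).

Our statements concern the random value of $B'Z$; we do not revisit the auxiliary statements of [14] for a fixed value. Also, for laws with large $\Lambda$, the extra moment assumptions of [18] can give a better exponent than our general bound.

### 1.4. Some consequences

#### 1.4.1. Inverse regression

Fix $B$, and suppose that a response $y$ is independent of $Z$ given $B'Z$. Sliced inverse regression [15] and sliced average variance estimation [4] rely on the vanishing of
$$
QE[Z\mid y]=E[\mu_B\mid y]\quad\text{and}\quad Q(E[ZZ'\mid y]-I_d)Q=E[\Delta_B\mid y].
$$
By (1.3) and Jensen's inequality, both are small for most subspaces of dimension $o(\sqrt d)$, uniformly over the conditional law of $y$ given $B'Z$.

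#### 1.4.2. Small linear submodels

Let $y=\alpha'Z+e$, with $e$ centered, square integrable and independent of $Z$. The regression of $y$ on $B'Z$ differs from a linear function by at most $|\alpha||\mu_B|$. Its conditional variance differs from a constant by at most $|\alpha|^2(\|\Delta_B\|+|\mu_B|^2)$. Hence most submodels with $o(\sqrt d)$ regressors are approximately correct, with no sparsity assumption on $\alpha$.

## 2. Main results and outline of proof

Let $Z_1,Z_2,Z_3$ be independent copies of $Z$, and put
$$
\delta=|Z|^2/d-1,\qquad \delta_i=|Z_i|^2/d-1,\qquad \rho=Z_1'Z_2/d .
$$
We use the following conditions, with constants $D,\kappa\ge1$.

**Condition (c1).** The projection of $Z$ on some subspace of dimension $n\ge d/2$ has a density bounded by $D^n$.

**Condition (c2).** $\operatorname{Var}f(Z)\le\kappa E|\nabla f(Z)|^2$ for all locally Lipschitz $f$ with $Ef(Z)^2<\infty$.

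**Condition (c3).** The components $z_i$ of $Z$ are independent, have densities bounded by $D$, and satisfy $E|z_i|^{1000}\le\kappa$.

Condition (c1) follows from (c3) and, for large $d$, from condition (t2) of [14]. We have not optimized the moment order in (c3). Every standardized log-concave law satisfies (c1) with $n=d$ and (c2), with absolute constants. These two facts are the slicing theorem [13] and the recently proved Kannan–Lovász–Simonovits conjecture [2, Theorem 1.1]. We use them only to supply examples.

Let $K$ be the covariance operator of $ZZ'$ on the symmetric matrices, so that $\langle A,KA\rangle=\operatorname{Var}(Z'AZ)$. Its largest eigenvalue is $\Lambda$. Write $\|\cdot\|_q$ for the Schatten $q$-norm, and define
$$
\theta=\sup_{|\alpha|=1}E[(\alpha'Z)^2\min(1,|\delta|)],
$$
$$
\epsilon_1=\min\{\Lambda/d,\ E|\delta|+dE|\rho|^3\}^{1/2},\qquad
\epsilon_2=\theta+\inf_{q\in\mathbb N}(q\|K\|_q/d)^{1/2}.
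$$
Put $\ell_p(\epsilon)=\epsilon\,(1+p^{-1}\log(e/\epsilon))^{(p+3)/2}$ for $\epsilon\le1$, and $\ell_p(\epsilon)=1$ otherwise.

**Theorem 2.1.** *Assume (c1). There is $C=C(D)$ such that, for all $p<d$, $x\in(0,1]$ and $R\ge1$,*
$$
\mathbb P(|\mu_B|>x)\le \frac{(CR)^p\ell_p(\epsilon_1)}{x}+e^{-pR^2},\qquad
\mathbb P(\|\Delta_B\|>x)\le \frac{(CR)^p\ell_p(\epsilon_2)}{x}+e^{-pR^2}.
$$

Since $\ell_p(\epsilon)\le C^p\sqrt\epsilon$, the respective error tends to zero in probability if $\epsilon_j\to0$ and $p\le c(D)\log(1/\epsilon_j)$.

If $\Lambda=O(1)$, then $\epsilon_1=O(d^{-1/2})$. Also $\epsilon_2=O((\log d/d)^{1/2})$, because $\theta^2\le(1+\Lambda)\Lambda/d$ and we can take $q=\lceil\log d\rceil$. This covers independent components with bounded densities and bounded *fourth* moments. For fixed $p$, both errors are then at most of order $d^{-1/2}$, up to logarithms. For independent components, [18] obtains exponents below $1/6$ with 12 moments for the mean, and below $1/10$ with 20 moments for the variance.

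**Corollary 2.2.** *Fix $p$ and let $d\to\infty$. Assume (c1) with $D$ fixed, and $E\delta^4+E\rho^4=O(d^{-2})$. Then $|\mu_B|\to0$ in probability. Moreover, $\|\Delta_B\|\to0$ in probability if and only if $\Lambda=o(d)$.*

The fourth-moment bounds follow from the first requirement of condition (t1)(a) of [14], already for $k=2$. To compare the condition on $\Lambda$, let $L$ be the operator $A\mapsto(\operatorname{tr}A)I_d$. Both $K$ and $L$ are positive semidefinite, so
$$
\Lambda^3+d^3\le\|K\|_3^3+d^3\le\operatorname{tr}(K+L)^3=E[(Z_1'Z_2)^2(Z_2'Z_3)^2(Z_3'Z_1)^2].
$$
A single one of the moment-matching requirements in (t1)(a), for $k=4$, says that the right side is $d^3(1+o(1))$. All the others, and all of (t1)(b), can therefore be dropped.

**Theorem 2.3.**

*(i) Assume (c1) and (c2), or assume (c3). There are $c,C>0$, depending only on $D$ and $\kappa$, such that (1.3) holds whenever $1\le p\le c\sqrt d$.*

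*(ii) Let the components of $Z$ be independent, centered, standard exponential variables. There is an absolute constant $c>0$ such that*
$$
\mathbb P\big(|\mu_B|\ge cp/\sqrt d\big)\ge\tfrac12\quad\text{if }1\le p\le c\sqrt d,
$$
$$
\mathbb P\big(\|\Delta_B\|\ge c\sqrt{p\log d/d}\big)\ge\tfrac12\quad\text{if }1\le p\le c\log d .
$$

The law in (ii) satisfies all three conditions with absolute constants. So the range $p=o(\sqrt d)$ cannot be enlarged to $p=O(\sqrt d)$ in either class.

We now turn to the proofs. Let $G$ be a $d\times p$ matrix with independent $N(0,1/d)$ entries, independent of $Z$. Take $B=G(G'G)^{-1/2}$ and $Y=G'Z$. Then $QG=0$, and we may condition on $(G,Y)$ in place of $(B,B'Z)$. A subscript on $E$ indicates the only variables being integrated.

The first two steps concern
$$
F(t)=E_Z[Ze^{it'Z}],\qquad M(t)=E_Z[(ZZ'-I_d)e^{it'Z}]
$$
at a random frequency $t\sim N(0,\sigma^2I_d/d)$. Put $w=\exp(-\sigma^2|Z|^2/(2d))$ and $\bar w=Ew$.

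**Proposition 2.4.** *With an absolute constant $C$,*
$$
E|F(t)-i\bar wt|^2\le C(1+\sigma^4)\epsilon_1^2,\qquad E\|M(t)+\bar w\,tt'\|\le C(1+\sigma^3)\epsilon_2 .
$$

For large $\sigma$ we need decay that does not deteriorate with $d$. The density bound provides it.

**Proposition 2.5.** *Assume (c1). There is $C_0=C_0(D)\ge1$ such that $E|F(t)|\le8(C_0\sqrt m/\sigma)^m$ for all real $m\in(0,d/4]$. If $\Lambda\le d$, the same bound holds for $E\|M(t)\|$.*

*Proof of Theorem 2.1.* The operator $K$ acts in dimension $d(d+1)/2$ and has trace $E|Z|^4-d\ge d^2-d$. Hence
$$
\Lambda\ge\tfrac23,\qquad \|K\|_q\ge\tfrac23d^{1/q}. \tag{2.1}
$$
As $E\rho^2=1/d$, it follows that $\epsilon_2\ge\epsilon_1\ge(2/(3d))^{1/2}$.

Let $\epsilon$ be $\epsilon_1$ for the mean and $\epsilon_2$ for the variance. We may assume $\epsilon\le1$, which gives $\Lambda\le d$ in the second case. Put $m=p+\log(e/\epsilon)$. We may also assume $m\le d/4$, since otherwise $C^p\epsilon\ge1$ for a suitable absolute $C$.

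Consider the measure $E_Z[QZ;Y\in\cdot]$, respectively $E_Z[Q(ZZ'-I_d)Q;Y\in\cdot]$. Its Fourier transform $H(s)$ is $QF(t)$, respectively $QM(t)Q$, where $t=Gs\sim N(0,|s|^2I_d/d)$. Because $Qt=0$, both propositions bound $E\|H(s)\|$, with $\sigma=|s|$.

Use Proposition 2.4 on the ball of radius $\sigma_0=eC_0\sqrt m$, whose volume is at most $(Cm/p)^{p/2}$, and use Proposition 2.5 outside it. This gives
$$
\int E\|H(s)\|\,ds\le\Big(\frac{Cm}p\Big)^{p/2}\Big(Cm^{3/2}\epsilon+\frac{8pe^{-m}}{m-p}\Big)\le C^p\ell_p(\epsilon).
$$
By Fourier inversion, the density of the measure is bounded in norm by $\int\|H(s)\|ds$. Integrating over the ball of radius $4R\sqrt p$, we get
$$
E\big[|\mu_B|;|Y|\le4R\sqrt p\big]\le(CR)^p\ell_p(\epsilon),
$$
and likewise for $\|\Delta_B\|$. Finally,
$$
\mathbb P(|Y|>4R\sqrt p)\le\mathbb P(\delta>1)+\mathbb P(\chi_p^2>8R^2p)\le\epsilon+e^{-pR^2}.
$$
Markov's inequality completes the proof. $\square$

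The factor $C^p$ makes this argument useless for polynomial $p$, so for Theorem 2.3 we expand in Hermite polynomials. Appendix D reduces (c3), by truncation, to the following condition.

**Condition (c3′).** The components are independent, their densities and twelfth moments are bounded by a constant, and $|z_i|\le2d^{1/100}$.

In the remaining steps we assume (c1) and (c2), or (c3′), and also $a:=p/\sqrt d\le c$. Constants depend only on $D$ and $\kappa$. Taking $c$ small forces $d$ to be large.

The third step controls the complex vector $\zeta=Z+iV$, where $V\sim N(0,I_d)$ is independent of everything else. Its moments of orders one and two vanish: $E\zeta=0$ and $E\zeta\zeta'=0$. Define
$$
\tau_m=\sup_{|A|=1}E|\langle A,\zeta^{\otimes m}\rangle|^2,
$$
where $A$ ranges over complex tensors of order $m$ and the pairing is bilinear.

**Proposition 2.6.** *We have $\Lambda\le C$ and, for $1\le q\le\sqrt d$,*
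$$
\|\delta\|_{L^q}+\|\rho\|_{L^q}+\|\zeta'\zeta/d\|_{L^q}\le Cq/\sqrt d. \tag{2.2}
$$
*Moreover, $\tau_m\le Cd^{\lfloor m/3\rfloor}$ for $0\le m\le6$, and $\tau_m\le(Cm)^{Cm}d^{m/3+m/50}$ for all $m\ge1$.*

Let $\gamma=N(0,I_p)$, with orthonormal Hermite polynomials $h_\lambda$ of degree $|\lambda|$. Put $\Psi_0=1$, $\Psi_1(z)=z$ and $\Psi_2(z)=zz'-I_d$. For fixed $G$, let $g_r$ be the $\gamma$-density of $E_Z[\Psi_r(Z);Y\in\cdot]$, and put
$$
g_r^N=\sum_{|\lambda|\le N}E_Z[\Psi_r(Z)h_\lambda(Y)]\,h_\lambda,\qquad N=\lceil\log^2d\rceil .
$$
Write $\mathbb P_*$ and $E_*$ when the argument $y$ of these functions has law $\gamma$ and is independent of $G$. The law of $(G,Y)$ has $\mathbb P_*$-density $g_0$, and
$$
g_0\mu_B=Qg_1,\qquad g_0\Delta_B=Qg_2Q. \tag{2.3}
$$
The fourth step removes the high degrees.

**Proposition 2.7.** *For $r=0,1,2$, we have $E_*|g_r-g_r^N|\le C/d$.*

The last step identifies the leading terms. Put
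$$
T[u]=E_Z[(u'Z)ZZ'],\qquad U=\tfrac12E_Z\big[Z\,(Z'G(yy'-I_p)G'Z)\big].
$$

**Proposition 2.8.** *We have $E_*|g_0^N-1|\le Ca$ and, for some absolute $c_1>0$,*
$$
E_*|Q(g_1^N-U)|\le Ca(a+d^{-c_1}),\qquad E_*|U|\le Ca,
$$
$$
E_*\|Q(g_2^N-T[Gy])Q\|\le Ca,\qquad E_*\|T[Gy]\|\le C\sqrt{p\log d/d}.
$$

By (2.3), $E|\mu_B|=E_*|Qg_1|$ and $E\|\Delta_B\|=E_*\|Qg_2Q\|$. Propositions 2.7 and 2.8 therefore prove Theorem 2.3(i). Part (ii) follows by evaluating the leading terms, which we do in Appendix H.

## Appendix: Proofs for Section 2

### A. Proof of Proposition 2.4

We use two published inequalities. The first is Pisier's inequality [16]. If $f$ is a $C^1$ map into a finite-dimensional normed space, and $t,\tilde t$ are i.i.d. centered Gaussian vectors, then
$$
E\|f(t)-Ef(t)\|\le\tfrac\pi2E\|\partial_{\tilde t}f(t)\|.
$$
The second is the noncommutative Khintchine inequality (see [10]). For real symmetric matrices $A_k$, i.i.d. standard normal $\xi_k$ and $q\in\mathbb N$,
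$$
E\operatorname{tr}\Big(\sum\xi_kA_k\Big)^{2q}\le(2q)^q\operatorname{tr}\Big(\sum A_k^2\Big)^q.
$$
Suppose that the $A_k$ are the slices of a fully symmetric real 3-tensor, viewed as the operator $\mathcal A:u\mapsto\sum u_kA_k$. Then $\sum A_k^2=\mathcal A^*\mathcal A$, so
$$
E\|\mathcal A[\xi]\|\le\sqrt{2q}\,\|\mathcal A\|_{2q}. \tag{A.1}
$$

For $X\in L^2$, put $\mathcal SX=E[X(ZZ'-I_d)]$. Then $\mathcal S\mathcal S^*=K$, so $|M(t)|^2\le\Lambda$. Bessel's inequality gives $|E[XZ]|^2\le\operatorname{Var}X$, so $|F(t)|\le1$. With $w_0=e^{-\sigma^2/2}$, we also have
$$
|w-w_0|\le\min(1,\sigma^2|\delta|/2),\qquad E\delta^2\le\Lambda/d .
$$
Put $\Gamma=E[wZZ']-\bar wI_d=E[(w-w_0)(ZZ'-I_d)]$. These bounds give
$$
\|\Gamma\|\le\min\{1,(1+\sigma^2)(\theta+E|\delta|)\},\qquad \|\Gamma\|_1\le d(1+\sigma^2)E|\delta|. \tag{A.2}
$$

*The mean.* Let $f(t)=F(t)-i\bar wt$. Since $E_te^{it'Z}=w$, we have
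$$
|Ef|^2=|E[wZ]|^2\le\operatorname{Var}w\le\min(\sigma^4\Lambda/d,\ \sigma^2E|\delta|).
$$
The function $\varphi(t)=E_Ze^{it'Z}$ has mean $\bar w$ and gradient $iF$. By the Gaussian Poincaré inequality, its variance is at most $\sigma^2/d$. The Jacobian of $f$ is $iM+i(\varphi-\bar w)I_d$. A second application of that inequality gives
$$
E|f-Ef|^2\le2\sigma^2(\Lambda+\sigma^2)/d.
$$
By (2.1), $E|f|^2\le C(1+\sigma^4)\Lambda/d$.

For the other bound in $\epsilon_1$, write
$$
f(t)=E[wZ]+i\Gamma t+E_Z\big[Z(e^{it'Z}-w-iw\,t'Z)\big].
$$
By (A.2), $E|\Gamma t|^2\le\sigma^2\|\Gamma\|\|\Gamma\|_1/d\le\sigma^2(1+\sigma^2)E|\delta|$. For fixed $Z$, the function $w+iw\,t'Z$ is the orthogonal projection of $e^{it'Z}$ on the affine functions of $t$. The last term therefore has mean square
$$
E\big[d\rho\,w_1w_2(e^{\sigma^2\rho}-1-\sigma^2\rho)\big]\le\tfrac12\sigma^4dE|\rho|^3 .
$$
Here $w_i$ is $w$ evaluated at $Z_i$, and we used $w_1w_2e^{\sigma^2|\rho|}\le1$. This proves the first assertion.

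*The variance.* Let $M_0(t)=M(t)+\bar w\,tt'$. Its mean is $\Gamma+\bar w\sigma^2I_d/d$, which has norm at most $C(1+\sigma^2)\epsilon_2$. Differentiation gives
$$
\partial_uM_0=i\mathcal R[u]+i(fu'+uf'),\qquad \mathcal R[u]=\mathcal S\big((u'Z)e^{it'Z}\big)-Fu'-uF'.
$$
The tensor $\mathcal R$ is fully symmetric, because its entries are
$$
E_Z\big[(z_jz_kz_l-1_{j=k}z_l-1_{j=l}z_k-1_{k=l}z_j)e^{it'Z}\big].
$$
The maps $u\mapsto(u'Z)\cos t'Z$ and $u\mapsto(u'Z)\sin t'Z$ are contractions into $L^2$. So the real and imaginary parts of $\mathcal R$ have Schatten $2q$-norm at most
$$
\|K\|_q^{1/2}+2d^{1/(2q)}\le C\|K\|_q^{1/2},
$$
by (2.1). Apply Pisier's inequality, and then (A.1) conditionally on $t$:
$$
E\|M_0-EM_0\|\le C\sigma(q\|K\|_q/d)^{1/2}+C\sigma E|f|.
$$
The first assertion and $\epsilon_1\le\epsilon_2$ finish the proof. $\square$

### B. Proof of Proposition 2.5

Put $q=n/m\ge2$ and $q'=q/(q-1)$. For $\hat k(t)=\int_{\mathbb R^n}e^{it'z}k(z)\,dz$, Beckner's sharp Hausdorff–Young inequality [1] and Hölder's inequality give
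$$
\int|\hat k|^q\le(2\pi)^n\Big(\frac{(q')^{q-1}}q\Big)^{n/2}\|k\|_{L^{q'}}^q\le(2\pi)^n\Big(\frac eq\Big)^{n/2}\|k\|_{L^1}^{q-2}\|k\|_{L^2}^2 .
$$
Split $Z=(Z_a,Z_b)$ and $t=(t_a,t_b)$ along the subspace in (c1), and let $f_a$ be the density of $Z_a$. Let $X$ be a function of $Z$ with $E|X|\le2$ and $EX^2\le d$. For fixed $t_b$, take
$$
k(z)=f_a(z)E_Z[Xe^{it_b'Z_b}\mid Z_a=z].
$$
Then $\|k\|_{L^1}\le2$ and $\|k\|_{L^2}^2\le D^nd$. The density of $t_a$ is at most $(d/(2\pi\sigma^2))^{n/2}$, and $d/q\le2m$. Hence
$$
E_t\big|E_Z[Xe^{it'Z}]\big|^q\le2^qd\,(4\pi eD^2m/\sigma^2)^{n/2}.
$$

Choose a $1/4$-net of the unit sphere with at most $9^d$ points $u$. Apply the last bound to $X=u'Z$ or, if $\Lambda\le d$, to $X=(u'Z)^2-1$. Sum over the net, use $d9^d\le162^n$, and take $q$th roots. The expected maximum of $|u'F(t)|$, or of $|u'M(t)u|$, is then at most $2(C_0\sqrt m/\sigma)^m$, with $C_0=162D\sqrt{4\pi e}$. Treating real and imaginary parts separately, the norm in question is at most four times that maximum. $\square$

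### C. Proof of Corollary 2.2

The moment assumptions give $\epsilon_1=O(d^{-1/4})$. For $0<\eta\le1$,
$$
\theta\le\eta+E[|Z|^2;|\delta|>\eta]\le\eta+2d\eta^{-4}E\delta^4,
$$
so $\theta=O(d^{-1/5})$. Also $\|K\|_2^2\le\|K+L\|_2^2=E(Z_1'Z_2)^4=O(d^2)$. If $\Lambda=o(d)$, then $\|K\|_3^3\le\Lambda\|K\|_2^2=o(d^3)$, and so $\epsilon_2\to0$. Theorem 2.1 now gives everything except necessity.

Suppose that $\|\Delta_B\|\to0$ in probability. Take any sequence of symmetric matrices $A$ with $|A|=1$ and $\operatorname{tr}A=0$. Let $t$ be the first column of $G$, and put $\alpha=\sqrt d\,At$. Then $E|\alpha|^2=1$ and $E|\alpha|^4\le3$. Given $t$, the range of $P$ is spanned by $t$ and a uniform $(p-1)$-dimensional subspace of $t^\perp$. Therefore
$$
E|P\alpha|^2\le\frac2{d+2}+\frac{p-1}{d-1}\to0. \tag{C.1}
$$
The variable $X=\alpha'\Delta_B\alpha$ tends to zero in probability, has mean zero, and satisfies $X\ge-|\alpha|^2$. By uniform integrability, $E|X|=2EX^-\to0$. Since $t'Z$ is a component of $Y$,
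$$
E\big[((\alpha'QZ)^2-|Q\alpha|^2)\cos t'Z\big]=E[X\cos t'Z]\to0.
$$
By (C.1) and Cauchy–Schwarz, we may delete $Q$ here. Integrating over the Gaussian vector $t$ then gives, with $\sigma=1$,
$$
\operatorname{tr}(A^2\Gamma)+d^{-1}E[w|AZ|^2]-d^{-1}E[w(Z'AZ)^2]\to0 .
$$
The first term tends to zero by (A.2), and the second is at most $1/d$. Thus $E[w(Z'AZ)^2]=o(d)$.

On $\{\delta\le1\}$ we have $w\ge1/e$. On $\{\delta>1\}$ we have $(Z'AZ)^2\le4d^2\delta^4$, and the latter has bounded mean. Hence $\operatorname{Var}(Z'AZ)=o(d)$. In the remaining direction $A=I_d/\sqrt d$, the variance is $dE\delta^2=O(1)$. So $\Lambda=o(d)$. $\square$

### D. Truncation and proof of Proposition 2.6

*Reduction of (c3) to (c3′).* The event $\{\max_i|z_i|\le d^{1/100}\}$ fails with probability $O(d^{-9})$. Conditionally on this event, $Z$ has the law of $v+H\tilde Z$. Here $\tilde Z$ is standardized and satisfies (c3′), $H$ is diagonal, and the entries of $v$ and $H-I_d$ are $O(d^{-9})$.

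For fixed $G$, the quantities $E_Z|\mu_B|$ and $E_Z\|\Delta_B\|$ are the total variation norms of the two measures in the proof of Theorem 2.1. They are at most $d+1$. We make three replacements.

1. Condition on the event above. This changes the norms by $O(d^{-3})$, by Cauchy–Schwarz and $E|\Psi_r(Z)|^2\le Cd^2$. Observing $Y$ is now equivalent to observing $\tilde G'\tilde Z$, where $\tilde G=HG$.
2. In the integrands, replace $Z$ by $\tilde Z$, and $Q$ by the projection $\tilde Q$ associated with $\tilde G$. Since $\|Q-\tilde Q\|=O(d^{-9})$, this costs $O(d^{-8})$.
3. Replace the law of $\tilde G$ by that of $G$. Their relative entropy is $O(pd^{-17})$, so this costs $O(d^{-7})$ by Pinsker's inequality.

Thus (1.3) for $\tilde Z$ implies (1.3) for $Z$.

*Proof of the proposition under (c2).* Applying (c2) to $z'Az$ gives $\Lambda\le4\kappa$. A Poincaré inequality implies $\|f(Z)-Ef(Z)\|_{L^q}\le Cq$ for 1-Lipschitz $f$ [8]. Hence $\||Z|-\sqrt d\|_{L^q}\le Cq$ and $\|u'Z\|_{L^q}\le Cq|u|$. These imply the bounds on $\delta$ and $\rho$ in (2.2). The third bound follows from
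$$
\zeta'\zeta=d\delta-(|V|^2-d)+2iZ'V. \tag{D.1}
$$

In the definition of $\tau_m$ it suffices to take $A$ symmetric. Let $f=\langle A,\zeta^{\otimes m}\rangle$ with $|A|=1$. The pair $(Z,V)$ satisfies a Poincaré inequality with constant $\kappa$. Applying it, and summing over the slices of $A$, gives
$$
\operatorname{Var}f\le2\kappa m^2\tau_{m-1}. \tag{D.2}
$$
By [5, Section 2], there is a matrix-valued function $\Xi$, a Stein kernel, with
$$
E[z_jh(Z)]=\sum_kE[\Xi_{jk}(Z)\partial_kh(Z)]
$$
for all polynomials $h$, and with $E\Xi=I_d$ and $E|\Xi-I_d|^2\le\kappa d$. Combine this identity with Gaussian integration by parts in $V$. For $m\ge2$, we obtain
$$
Ef=(m-1)\sum_{j,k}E\big[(\Xi-I_d)_{jk}\langle A_{jk},\zeta^{\otimes(m-2)}\rangle\big],
$$
where $A_{jk}$ is the slice with first two indices $j,k$. The first factor is centered, so we may center the second. For $m\ge3$, Cauchy–Schwarz and (D.2) then give $|Ef|^2\le2\kappa^2m^4d\,\tau_{m-3}$. For $m=1,2$, we have $Ef=0$. Thus
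$$
\tau_m\le2\kappa m^2\tau_{m-1}+2\kappa^2m^4d\,\tau_{m-3},
$$
with the last term absent for $m<3$. Since $\tau_0=1$, induction gives $\tau_m\le(4\kappa m^2)^md^{\lfloor m/3\rfloor}$.

*Proof under (c3′).* Independence and bounded fourth moments give $\Lambda\le C$. Both $d\delta$ and $d\rho$ are sums of $d$ independent centered variables with bounded variances and absolute values $O(d^{1/50})$. Bernstein's inequality and (D.1) give (2.2).

The number $\tau_m$ is the operator norm of $E[\zeta^{\otimes m}(\bar\zeta^{\otimes m})']$. Expand this matrix in cumulants, over the partitions of its $m$ row positions and $m$ column positions. Each partition gives a tensor product over its blocks. By independence, each block gives a diagonal tensor.

A block that meets both rows and columns has operator norm equal to its largest absolute entry. A block contained in one side has norm at most $\sqrt d$ times its largest absolute entry. A block of the second kind vanishes unless it has size at least three, so a nonzero term has at most $2\lfloor m/3\rfloor$ of them.

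A cumulant of order $l$ in $\zeta_j,\bar\zeta_j$ is at most $l^{2l}E|\zeta_j|^l$ in modulus, and there are at most $(2m)^{2m}$ partitions. By Hölder's inequality,
$$
\tau_m\le(2m)^{6m}d^{\lfloor m/3\rfloor}\max_jE|\zeta_j|^{2m}.
$$
The last factor is bounded for $m\le6$, and is at most $(Cm)^md^{m/50}$ in general. $\square$

### E. Two facts about Hermite expansions

Let $s$ be a standard complex Gaussian vector in $\mathbb C^p$, so that the monomials $s^\lambda/\sqrt{\lambda!}$ are orthonormal. The *symbol* (Segal–Bargmann transform) of a polynomial $\sum b_\lambda h_\lambda$ is $\sum b_\lambda s^\lambda/\sqrt{\lambda!}$. A polynomial and its symbol have the same $L^2$ norm, which we denote by $\|\cdot\|_\gamma$. Recall that
$$
e^{s'y-s's/2}=\sum_\lambda h_\lambda(y)s^\lambda/\sqrt{\lambda!}. \tag{E.1}
$$

First, $\|\langle A,s^{\otimes k}\rangle\|_\gamma^2=k!|A|^2$ for symmetric $A$, and symmetrization is a contraction. So if $u$ and $v$ are homogeneous symbols of degrees $k$ and $l$, with $v$ scalar, then
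$$
\|uv\|_\gamma\le\binom{k+l}k^{1/2}\|u\|_\gamma\|v\|_\gamma\le2^{(k+l)/2}\|u\|_\gamma\|v\|_\gamma. \tag{E.2}
$$

Second, for complex $x,x_1,x_2$, consider
$$
\exp\big(x|s|^2+x_1s's/2+x_2\bar s'\bar s/2\big).
$$
Let $J_k(x,x_1,x_2)$ be the mean of the part that has degree $k$ in $s$ and degree $k$ in $\bar s$. For $p=1$, as formal series,
$$
\sum_kJ_k\omega^k=\sum_{j,l}\frac{(2j+l)!}{j!^2\,l!}\Big(\frac{x_1x_2\omega^2}4\Big)^j(x\omega)^l=\sum_j\binom{2j}j\frac{(x_1x_2\omega^2/4)^j}{(1-x\omega)^{2j+1}} .
$$
Summing this series, and taking products over coordinates, gives for every $p$
$$
\sum_kJ_k\omega^k=\big((1-x\omega)^2-x_1x_2\omega^2\big)^{-p/2}. \tag{E.3}
$$
Factoring the quadratic shows that
$$
|J_k|\le\binom{p+k-1}k\big(|x|+|x_1x_2|^{1/2}\big)^k. \tag{E.4}
$$
Expanding (E.3) instead shows that, for $k\ge1$,
$$
J_k=\sum_{0\le j\le k/2}c_{kj}(x_1x_2)^jx^{k-2j},\qquad 0\le c_{kj}=\binom{p/2+j-1}j\binom{p+k-1}{k-2j}\le k^kp^{k-j}. \tag{E.5}
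$$

### F. Proof of Proposition 2.7

Fix $r$ and drop it from the notation.

*A small-ball bound.* For $0<\eta\le1/6$, let $S=\{|\delta_1|\le\eta,\ |\delta_2|\le\eta\}$ and
$$
\Sigma=\begin{pmatrix}1+\delta_1&\rho\\ \rho&1+\delta_2\end{pmatrix}.
$$
Suppose that $S$ occurs and $\det\Sigma\le x^2\le1$. Then $|Z_2|\le\sqrt{2d}$, and $Z_2$ is within $x\sqrt{2d}$ of the line spanned by $Z_1$. Given $Z_1$, this region is covered by at most $3/x$ balls of radius $2x\sqrt d$. By (c1), each ball has probability at most $(Cx)^n$. Hence
$$
\mathbb P(S,\ \det\Sigma\le x^2)\le(C_1x)^{n-1},
$$
where $C_1\ge1$ depends only on $D$. Fix $\eta$ by $C_1\sqrt{6\eta}=e^{-3}$. Summing over dyadic values of $x$ gives, for large $d$,
$$
E[(\det\Sigma)^{-p/2};S,\ \det\Sigma\le6\eta]\le C^pe^{-3(n-1)}\le e^{-d}. \tag{F.1}
$$
In particular, $(\det\Sigma)^{-p/2}$ is integrable on $S$.

*Truncation.* Define $\tilde g$ and $\tilde g^N$ like $g$ and $g^N$, with $\Psi(Z)1\{|\delta|\le\eta\}$ in place of $\Psi(Z)$. Put
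$$
\Omega=\{y:|y|^2\le d\},\qquad \mathcal B=\{|\delta|>\eta\}\cup\{Y\notin\Omega\},\qquad X=|\Psi(Z)|\Big(\sum_{|\lambda|\le N}h_\lambda(Y)^2\Big)^{1/2}.
$$
By (2.2) and the chi-square tail bound, $\mathbb P(\mathcal B)\le Ce^{-c\sqrt d}$. With $\xi\sim\gamma$, we have $h_\lambda(y)=E(y+i\xi)^\lambda/\sqrt{\lambda!}$, and so $\sum_{|\lambda|=k}h_\lambda(y)^2\le E|y+i\xi|^{2k}/k!$. Together with (2.2), this gives $EX^4\le\exp(C\log^3d)$.

Each of $\int|g-\tilde g|d\gamma$, $\|g^N-\tilde g^N\|_\gamma$ and $\int_{\Omega^c}|\tilde g|d\gamma$ is at most $E_Z[X;\mathcal B]$. Since $\|\tilde g^N\|_\gamma\le E_ZX$, we also have
$$
\int_{\Omega^c}|\tilde g^N|d\gamma\le\gamma(\Omega^c)^{1/2}E_ZX,\qquad \int_{\Omega^c}|\tilde g||\tilde g^N|d\gamma\le E_Z[X;\mathcal B]\,E_ZX .
$$
By Hölder's inequality, all five quantities have expectation at most $Ce^{-c\sqrt d}$.

Since $\int\langle\tilde g,\tilde g^N\rangle d\gamma=\|\tilde g^N\|_\gamma^2$,
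$$
\int_\Omega|\tilde g-\tilde g^N|^2d\gamma\le\int_\Omega|\tilde g|^2d\gamma-\|\tilde g^N\|_\gamma^2+2\int_{\Omega^c}|\tilde g||\tilde g^N|d\gamma .
$$
It therefore suffices to prove
$$
E\int_\Omega|\tilde g|^2d\gamma-E\|\tilde g^N\|_\gamma^2\le Cd^{-2}. \tag{F.2}
$$

*Two copies.* Given $Z_1,Z_2$, the pair $(G'Z_1,G'Z_2)$ has the $N(0,\Sigma\otimes I_p)$ density $\phi_\Sigma$. Let $\phi$ be the density of $\gamma$, and put
$$
I_\Omega=\int_\Omega\frac{\phi_\Sigma(y,y)}{\phi(y)}dy,\qquad \psi=\langle\Psi(Z_1),\Psi(Z_2)\rangle1_S .
$$
Then
$$
E\int_\Omega|\tilde g|^2d\gamma\le E[\psi I_\Omega].
$$
To see this, convolve $\tilde g\phi$ with $N(0,bI_p)$. The mean square of the result at $y$ is $E[\psi\,\phi_{\Sigma+bI_2}(y,y)]$. Let $b\downarrow0$. Use almost-everywhere convergence and Fatou's lemma on the left, and dominated convergence, justified by (F.1), on the right.

By (E.1) and the Gaussian moment generating function,
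$$
\sum_{|\lambda|=k}E_G[h_\lambda(G'Z_1)h_\lambda(G'Z_2)]=J_k(\rho,\delta_1,\delta_2)=:J_k .
$$
As $|\psi|\le Cd^2$, the left side of (F.2) is at most
$$
Cd^2E\Big[\Big|I_\Omega-\sum_{k\le N}J_k\Big|;S\Big]. \tag{F.3}
$$

*Pairs with $|\rho|>1-2\eta$.* On $S$, these have $\det\Sigma\le6\eta$. Moreover,
$$
I_\Omega\le(\det\Sigma)^{-p/2}(2\sqrt d)^pe^{d/2},
$$
and $|J_k|\le(2p)^k$ by (E.4). By (F.1), their contribution to (F.3) is at most $Ce^{-d/4}$.

*Pairs with $|\rho|\le1-2\eta$.* On $S$, these satisfy
$$
\varrho:=|\rho|+|\delta_1\delta_2|^{1/2}\le1-\eta,\qquad b:=(1-\rho)^2-\delta_1\delta_2\ge3\eta^2.
$$
Direct Gaussian integration gives
$$
I_\Omega=b^{-p/2}\,\gamma\{y:|y|^2\le db/\det\Sigma\}.
$$
Hence $|I_\Omega-b^{-p/2}|\le C^pe^{-cd}$. By (E.3), $b^{-p/2}=\sum_{k\ge0}J_k$. By (E.4),
$$
\sum_{k>N}|J_k|\le(1+\eta)^{-N}(1-(1+\eta)\varrho)^{-p}\le(1+\eta)^{-N}e^{2p\varrho/\eta^2}.
$$
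On $S$ we have $\varrho\le2$, so (2.2) implies $\mathbb P(S,\sqrt d\varrho>x)\le Ce^{-cx}$ for all $x>0$. Thus $E[e^{2p\varrho/\eta^2};S]\le C$ when $a$ is small enough. Finally, $(1+\eta)^{-N}$ decays faster than every power of $d$. This proves (F.2). $\square$

### G. Proof of Proposition 2.8

*The symbol.* By (E.1), the symbol of $g_r^N$ is the part of degree at most $N$ of the formal series $E_Z[\Psi_r(Z)e^{s'Y-s's/2}]$. Gaussian integration gives
$$
E_V[\zeta^{\otimes r}e^{t'\zeta}]=\Psi_r(Z-t)e^{t'Z-t't/2},\qquad r=0,1,2 .
$$
Take $t=Gs$, so that $Qt=0$, and put $W=G'G-I_p$. After applying $Q$ to each of the $r$ tensor indices, the symbol of $g_r^N$ agrees with
$$
\sum_{k+2l\le N}u_kv_l,\qquad u_k(s)=\frac{E_\zeta[\zeta^{\otimes r}(s'G'\zeta)^k]}{k!},\qquad v_l(s)=\frac{(s'Ws/2)^l}{l!}. \tag{G.1}
$$
Since $E\zeta^{\otimes3}=EZ^{\otimes3}$, the first terms are as follows.

- For $r=0$: $u_0=1$ and $u_1=0$.
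- For $r=1$: $u_0=u_1=0$, and $u_2$ is the symbol of $U$.
- For $r=2$: $u_0=0$, and $u_1$ is the symbol of $T[Gy]$.

*The factors $v_l$.* We have $\|v_l\|_\gamma^2\le4^{-l}\binom{2l}l|W|^{2l}\le|W|^{2l}$. The singular values of $G$ lie within $(\sqrt p+x)/\sqrt d$ of one with probability at least $1-2e^{-x^2/2}$. So for $1\le l\le N$,
$$
(E|W|^{2l})^{1/(2l)}\le C\sqrt{p(p+l)/d}\le\min(1/8,\ Ca\sqrt l).
$$
Consequently,
$$
\sum_{l=1}^N2^l(E\|v_l\|_\gamma^2)^{1/2}\le Ca. \tag{G.2}
$$

*The factors $u_k$.* Let $\zeta_1,\zeta_2$ be independent copies of $\zeta$. Integrating over $G$ and $s$ gives
$$
E\|u_k\|_\gamma^2=E\Big[(\zeta_1'\bar\zeta_2)^r\,J_k\Big(\frac{\zeta_1'\bar\zeta_2}d,\frac{\zeta_1'\zeta_1}d,\frac{\bar\zeta_2'\bar\zeta_2}d\Big)\Big]
=d^{-k}\sum_{j\le k/2}c_{kj}\big|E[\zeta^{\otimes(r+k-2j)}(\zeta'\zeta)^j]\big|^2 .
$$
By duality and Cauchy–Schwarz, the last squared norm is at most $\tau_{r+k-2j}E|\zeta'\zeta|^{2j}$. So (2.2) and (E.5) yield, for $2\le k\le N$,
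$$
E\|u_k\|_\gamma^2\le(Ck)^{Ck}\sum_{j\le k/2}(p/d)^{k-j}\tau_{r+k-2j}. \tag{G.3}
$$
Put $b=p/d$, so that $b^2d=a^2$ and $b\le a^2$. For $k\le4$, Proposition 2.6 bounds the sum in (G.3) by a constant times the entry below.

| | $k=2$ | $k=3$ | $k=4$ |
|---|---|---|---|
| $r\le1$ | $b^2d+b$ | $b^3d+b^2$ | $b^4d+b^3d+b^2$ |
| $r=2$ | $b^2d+b$ | $b^3d+b^2d$ | $b^4d^2+b^3d+b^2$ |

All entries are $O(a^2)$. Those with $r\le1$ and $k\ge3$ are $O(a^2d^{-1/2})$.

For $k\ge5$, we have $b^{k-j}\le a^2d^{-(k-j)/2}$ and
$$
-\frac{k-j}2+\frac{k+2-2j}3+\frac{k+2}{50}\le-\frac k{200}.
$$
Hence $E\|u_k\|_\gamma^2\le(Ck)^{Ck}a^2d^{-k/200}$. Since $N$ grows more slowly than every power of $d$, these bounds decay geometrically in $k\le N$. We conclude that
$$
\sum_{k=2}^N2^{k/2}(E\|u_k\|_\gamma^2)^{1/2}\le Ca,\qquad \sum_{k=3}^N2^{k/2}(E\|u_k\|_\gamma^2)^{1/2}\le Cad^{-c_1}\ \ \text{if }r\le1. \tag{G.4}
$$

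*Summation.* By (E.2) and Cauchy–Schwarz,
$$
E\|u_kv_l\|_\gamma\le2^{k/2+l}(E\|u_k\|_\gamma^2)^{1/2}(E\|v_l\|_\gamma^2)^{1/2}.
$$
Thus (G.1), (G.2) and (G.4) prove all the assertions for $r=0,1$. For $r=2$, they show that the terms with $k\ge2$ contribute at most $Ca$, even in Hilbert–Schmidt norm.

The terms with $r=2$ and $k=1$ form the symbol of $T[Gy]+T[G\pi(y)]$, where $\pi$ is the $\mathbb R^p$-valued polynomial with symbol $s\sum_{1\le l\le(N-1)/2}v_l(s)$. By (E.2) and (G.2), $(E_*|\pi(y)|^2)^{1/2}\le Ca\sqrt p$.

The coefficients of $\pi$ depend only on $G'G$, which is independent of $B$. Given $G'G$ and $y$, each of $Gy$ and $G\pi(y)$ therefore has a uniformly distributed direction. We have $|T[u]|=|\mathcal S(u'Z)|\le\sqrt\Lambda\,|u|$. So (A.1), with $q=\lceil\log d\rceil$, gives $E\|T[\beta]\|\le C\sqrt{\log d/d}$ for a uniform unit vector $\beta$. Since $E\|G\|^2\le C$, it follows that
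$$
E_*\|T[Gy]\|\le C\sqrt{p\log d/d},\qquad E_*\|T[G\pi(y)]\|\le Ca\sqrt{p\log d/d}\le Ca. \qquad\square
$$

### H. Lower bounds

*Proof of Theorem 2.3(ii).* Let $G_i'$ be the rows of $G$. The components of $Z$ have third moment 2, so
$$
U_i=G_i'(yy'-I_p)G_i,\qquad T[Gy]=2\operatorname{diag}(Gy).
$$

We first treat the mean, working under $\mathbb P_*$. Given $y$, the $U_i$ are i.i.d. Gaussian quadratic forms. They satisfy $E_*[U_i^2\mid y]\ge2|yy'-I_p|^2/d^2$ and $E_*[U_i^4\mid y]\le CE_*[U_i^2\mid y]^2$. By Chebyshev's inequality, with probability at least $1-C/d$,
$$
|U|^2\ge|yy'-I_p|^2/d=\big((|y|^2-1)^2+p-1\big)/d .
$$
With probability at least $0.95$, uniformly in $p$, the right side exceeds a small absolute constant times $a^2$.

Given $y$, the vectors $U_iG_i$ are independent and, by symmetry, centered. Hence $E_*|G'U|^2\le Cd(p/d)^3=Ca^2p/d$. Also $|PU|\le2|G'U|$ when $\|W\|\le1/2$. So for an absolute $c_2>0$ and large $d$,
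$$
\mathbb P_*(|QU|\ge c_2a)\ge0.9 .
$$
Now take the constant $c$ in the theorem small. By Propositions 2.7 and 2.8 and Markov's inequality, the event
$$
\{|Qg_1|\ge c_2a/2,\ \ 1/2\le g_0\le2\}
$$
has $\mathbb P_*$-probability at least $0.8$. Its probability under the law of $(G,Y)$ is at least $0.8-Ca\ge1/2$. By (2.3), $|\mu_B|\ge c_2a/4$ on this event.

For the variance, inspecting the diagonal entry where $|u_i|$ is largest gives
$$
\|Q\operatorname{diag}(u)Q\|\ge(1-3\max_iP_{ii})\max_i|u_i| .
$$
When $\|W\|\le1/2$, we have $\max_iP_{ii}\le2\max_i|G_i|^2$, which tends to zero in probability. Given $y$, the components of $Gy$ are i.i.d. $N(0,|y|^2/d)$. So for an absolute $c_3>0$ and large $d$,
$$
\mathbb P_*\big(\|QT[Gy]Q\|\ge c_3\sqrt{p\log d/d}\big)\ge0.9 .
$$
If $p\le c\log d$, the remainder $Ca$ is at most $C\sqrt c\,\sqrt{p\log d/d}$. For small $c$, we conclude as for the mean. $\square$

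**Example H.1.** Let $\xi\in\{-1,1\}^d$ have uniformly distributed, 20-wise independent components, and let it take at most $(2d)^{20}$ values. To construct it, evaluate a random polynomial of degree below 20 at $d$ points of a field with $2^l$ elements, $d\le2^l<2d$, and map half of the field to each sign.

Put $Z=(\xi+V)/\sqrt2$. Every orthogonal projection of $Z$ has a density bounded by one. The mixed moments of $Z$ up to order 20 equal those of a vector with i.i.d. components and moments of all orders. Hence $\Lambda=O(1)$, and Example A.1 of [14] shows that (t1) and (t2) hold with $k=4$. For the norm bound in (t1)(a), use the tenth power of the Hilbert–Schmidt norm, which is a polynomial of degree 20 in each copy of $Z$.

Let $C\log d\le p=o(d)$, with $C$ large. Let $\hat\xi$ minimize $|\sqrt2Y-G'e|$ over the possible values $e$ of $\xi$. Given $\xi$ and $V$, the square of this criterion has the law of $|\xi-e+V|^2\chi_p^2/d$. By union bounds, the following hold with probability tending to one:

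- $|V|^2\le1.1d$;
- $|\xi-e+V|^2\ge1.9d$ for all $e$ with $e'\xi\le d/2$;
- all the chi-square factors lie in $[0.8p,1.2p]$.

On this event, $\hat\xi'\xi>d/2$. Moreover, $E\max_e|e'V|=o(d)$ and $E|\hat\xi'PZ|\le\sqrt{dp}=o(d)$. Since $\hat\xi$ is a function of $(G,Y)$,
$$
\sqrt d\,E|\mu_B|\ge E[\hat\xi'QZ]\ge(2^{-3/2}-o(1))\,d .
$$
As $E|\mu_B|^2\le d$, the Paley–Zygmund inequality gives $\mathbb P(|\mu_B|\ge\sqrt d/6)\ge1/36$ for large $d$. The logarithmic range in Theorem 2.1 therefore has the optimal order under its hypotheses.
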